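\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CA}{\mathscr{A}}
\newcommand{\CCD}{\mathscr{D}}
\newcommand{\CM}{\mathfrak{M}}
\newcommand{\CN}{\mathfrak{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Lat}{\mathbf{L}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\fU}{\mathsf{U}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\IS}{\mathbb{IS}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\Si}{Si}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}

\begin{document}

\title{An elementary proof of the Coproduct Preservation Theorem}
\author{Claude}
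\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrer and Priestley determined when the forgetful functor from a finitely
generated quasivariety of distributive lattice-based algebras to the category of
bounded distributive lattices preserves coproducts. Their proof combines
Priestley duality with multisorted natural dualities. This note proves the full
theorem without duality or topology. Surjectivity of the comparison map between
the two coproducts is read off from an explicit disjunctive normal form for
terms, and injectivity is tested on inequalities between a meet and a join.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Coproducts of bounded distributive lattices are well understood, so it is useful
to know when they also compute the coproducts of algebras with further
operations. They do so for De Morgan algebras \cite{CF77}, but not for Kleene
algebras \cite{CF79}. Cabrer and Priestley explained such differences with their
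Coproduct Preservation Theorem \cite[Theorem~3.6]{CP14}. Our purpose is to give
a short algebraic proof of that theorem.

Write $\CCD$ for the category of bounded distributive lattices and $\two$ for
its two-element member. Throughout, $\CA=\ISP(\CM)$ is the quasivariety
generated by a finite set $\CM$ of finite algebras, each having a reduct in
$\CCD$, and $\fU\colon\CA\to\CCD$ is the forgetful functor. Every family
$(\A_i)_{i\in I}$ in $\CA$ has a comparison map
\[
\textstyle \chi\colon\coprod_{i}\fU(\A_i)\longrightarrow\fU\bigl(\coprod_{i}\A_i\bigr),
\]
and $\fU$ preserves coproducts when all these maps are bijective. The theorem,
stated below as Theorem~\ref{thm:main}, characterises this situation in two
ways. Both involve a finite generator $\M$ of $\CA$, a lattice homomorphism
$\w\colon\fU(\M)\to\two$ with a separation property, and the existence of a
largest subalgebra within certain sublattices.

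These conditions come from the piggyback method of Davey and Werner \cite{DW85}
and its multisorted form \cite{DP87}; see also \cite[Chapter~7]{CD98}. The proof
in \cite{CP14} works within that framework. Using the Joint Surjectivity Lemma,
it recovers the Priestley space of $\fU(\A)$ as a quotient of a pre-ordered
space built from the natural dual of $\A$, and then analyses the dual of $\chi$
through this quotient. The duality theory has since been extended
\cite{DHP,CP20}, but we know of no other proof of the preservation theorem.

We work with $\chi$ itself. The main step is the identity \eqref{eq:nf}, which
writes any term as a join of meets of unary terms, and which is verified by
evaluating both sides in $\M$. Surjectivity of $\chi$ follows at once. For
injectivity, distributivity reduces the question to inequalities between one
meet and one join, and a single homomorphism into $\M$ refutes each of these.
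Thus dual spaces, compactness and joint surjectivity all disappear. We assume
only the prime filter theorem and the basic properties of coproducts in a
quasivariety.

Some ingredients are borrowed. Lemma~\ref{lem:test} is a form of the classical
description of free distributive products \cite{GL69,BD74}. The device of
taking a coproduct of many copies of the generating algebras, used in
Theorem~\ref{thm:E}, is from \cite[Theorem~3.5]{CP14}. The link between
surjectivity of $\chi$ and decomposition into unary terms is also due to Cabrer
and Priestley \cite[Theorems~3.3 and~4.1]{CP14}. Starting from the finite
conditions on $\M$, they obtain surjectivity by duality and deduce that a
decomposition exists. What we add is a direct formula for the decomposition,
modelled on the disjunctive normal forms of Boolean and many-valued logic
\cite{Po21}.

Section~\ref{sec:prel} contains three elementary lemmas, and
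Section~\ref{sec:cop} proves the theorem. The last two sections are not needed
for the proof: Section~\ref{sec:S} treats surjectivity on its own, and
Section~\ref{sec:ex} illustrates the method. Result numbers for \cite{CP14}
refer to the arXiv version.

\section{Preliminaries: lattices and quasivarieties}\label{sec:prel}

Sublattices and lattice homomorphisms respect $0$ and $1$. The empty meet is $1$
and the empty join is $0$. Empty products and coproducts are allowed. The
language of $\CA$ is finitary and may be infinite. If the lattice operations are
given by terms, we add them to the language; this changes neither the
homomorphisms nor the (non-empty) subalgebras.

We use the following standard facts.
\begin{itemize}
\item If $a\nleq b$ in $\Lat\in\CCD$, then some homomorphism
$p\colon\Lat\to\two$ has $p(a)=1$ and $p(b)=0$ (the prime filter theorem
\cite{BD74}). We say that such a $p$ \emph{separates $a$ from $b$}.
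\item Every family in a quasivariety has a coproduct, and the coproduct is
generated by the images of the summands \cite{Go98}.
\end{itemize}
Note also that a family of lattice homomorphisms separates points if and only if,
whenever $a\nleq b$, some member $h$ has $h(a)\nleq h(b)$. This is because
$a\nleq b$ means $a\wedge b\neq a$.

Given lattices $\Lat_i\in\CCD$, for $i\in I$, call a family of pairs
$(a_i,b_i)\in L_i^2$ \emph{admissible} if $a_i\nleq b_i$ for every $i$, and
$(a_i,b_i)=(1,0)$ for all but finitely many $i$. The meets and joins in the next
lemma are therefore finite.

\begin{lemma}\label{lem:test}
Let $\Lat=\coprod_{i}\Lat_i$ in $\CCD$, with canonical maps $\iota_i$. A
$\CCD$-morphism $f$ with domain $\Lat$ is injective if and only if every
admissible family satisfies
\begin{equation}\label{eq:test}
\textstyle\bigwedge_i f\iota_i(a_i)\ \nleq\ \bigvee_i f\iota_i(b_i).
\end{equation}
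\end{lemma}

\begin{proof}
Given an admissible family, choose $p_i\colon\Lat_i\to\two$ separating $a_i$
from $b_i$. The induced map $\Lat\to\two$ separates $\bigwedge_i\iota_i(a_i)$
from $\bigvee_i\iota_i(b_i)$. An injective lattice homomorphism reflects the
order, so \eqref{eq:test} holds if $f$ is injective.

For the converse, let $c\nleq d$ in $\Lat$. By distributivity, $c$ is a finite
join of elements $a=\bigwedge_i\iota_i(a_i)$ with almost all $a_i=1$, and $d$ is
a finite meet of elements $b=\bigvee_i\iota_i(b_i)$ with almost all $b_i=0$. For
one such $a$ and one such $b$ we have $a\nleq b$. The corresponding family is
admissible, since $a_i\leq b_i$ would give
$a\leq\iota_i(a_i)\leq\iota_i(b_i)\leq b$. Hence $f(a)\nleq f(b)$, and so
$f(c)\nleq f(d)$.
\end{proof}

Let $\Si(\CA)$ be the class of algebras \emph{subdirectly irreducible relative
to} $\CA$. These are the members of $\CA$ for which every subdirect
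representation with factors in $\CA$ has a bijective projection.

\begin{lemma}\label{lem:si}
If $a\nleq b$ in $\A\in\CA$, then there are a finite $\B\in\Si(\CA)$ and a
homomorphism $h\colon\A\to\B$ with $h(a)\nleq h(b)$. Consequently, for
$\M\in\CA$, we have $\CA=\ISP(\M)$ if and only if $\Si(\CA)\subseteq\IS(\M)$.
\end{lemma}

\begin{proof}
Since $\CA=\ISP(\CM)$, there is a homomorphism $h\colon\A\to\B$ with $\B\in\CA$
finite and $h(a)\nleq h(b)$. Choose one with $|B|$ least. In any subdirect
representation of $\B$ with factors in $\CA$, some projection $\pi$ has
$\pi h(a)\nleq\pi h(b)$, and minimality makes $\pi$ bijective. So
$\B\in\Si(\CA)$.

It follows that $\CA=\ISP(\Si(\CA))$, which gives the `if' part of the last
claim. For `only if', observe that each member of $\ISP(\M)$ is a subdirect
product of subalgebras of $\M$.
\end{proof}

Let $\M\in\CA$ be finite and let $\w\in\CCD(\fU(\M),\two)$. We call $(\M,\w)$ a
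\emph{separating pair} if every $\A\in\CA$ has the following property:
\begin{equation}\label{eq:sep}
\text{if $a\nleq b$ in $\A$, then $\w x$ separates $a$ from $b$ for some
$x\in\CA(\A,\M)$.}
\end{equation}
Equivalently, the maps $\w x$ separate the points of $\A$. The case $\A=\M$ is
the condition $(\mathrm{Sep})_{\M,\w}$ of \cite{CP14}: distinct $a,b\in M$
satisfy $\w u(a)\neq\w u(b)$ for some endomorphism $u$ of $\M$.

\begin{lemma}\label{lem:sep}
If $\CA=\ISP(\CN)$ and \eqref{eq:sep} holds for each $\A\in\CN$, then $(\M,\w)$
is a separating pair. Moreover, $(\M,\w)$ is a separating pair if and only if
$\CA=\ISP(\M)$ and $(\mathrm{Sep})_{\M,\w}$ holds.
\end{lemma}

\begin{proof}
Given $a\nleq b$ in $\A\in\CA$, take a homomorphism $h$ into a member of $\CN$
with $h(a)\nleq h(b)$, apply \eqref{eq:sep} there, and compose. This proves the
first claim and, with $\CN=\{\M\}$, the `if' part of the second. Conversely,
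\eqref{eq:sep} implies that $\CA(\A,\M)$ separates the points of $\A$, so that
$\A\in\ISP(\M)$; and for $\A=\M$ it is $(\mathrm{Sep})_{\M,\w}$.
\end{proof}

\section{Coproducts}\label{sec:cop}

For a family $(\A_i)_{i\in I}$ in $\CA$, let $\epsilon_i$ and $\iota_i$ be the
canonical maps into $\coprod_i\A_i$ and $\coprod_i\fU(\A_i)$, respectively. The
comparison map $\chi$ is the unique $\CCD$-morphism with
$\chi\iota_i=\epsilon_i$ for all $i$. Its image is the sublattice generated by
$\bigcup_i\epsilon_i(A_i)$. Following \cite{CP14}, we consider two properties of
$\fU$:
\begin{itemize}
\item[(S)] $\chi$ is surjective for every family;
\item[(E)] $\chi$ is injective for every family.
\end{itemize}
Preservation of coproducts is their conjunction.

We begin with (S). Given a separating pair $(\M,\w)$, put
\[
L_\w=\{\,(a,b)\in M^2\mid \w(a)\leq\w(b)\,\}.
\]
This is a sublattice of $\fU(\M^2)$ containing the diagonal. As $M$ is finite,
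we can fix a finite set $T$ of unary terms representing all the unary term
functions of $\M$. For $m\in M$ define the unary term
\[
e_m(v)=\bigwedge\{\,g(v)\mid g\in T,\ \w(g(m))=1\,\}.
\]

\begin{theorem}\label{thm:S}
Let $(\M,\w)$ be a separating pair, and suppose that among the subalgebras of
$\M^2$ contained in $L_\w$ there is a largest one, $r$. Then, for every
$n\geq0$ and every $n$-ary term $t$, the quasivariety $\CA$ satisfies
\begin{equation}\label{eq:nf}
t(v_1,\dots,v_n)\ \approx
\bigvee_{\substack{\vec m\in M^n\\ \w(t(\vec m))=1}}\
\bigwedge_{k=1}^{n}e_{m_k}(v_k).
\end{equation}
Consequently $\fU$ satisfies \textup{(S)}.
\end{theorem}

\begin{proof}
Call the right-hand side $s$. We first show that
$\w(t(\vec a))=\w(s(\vec a))$ for all $\vec a\in M^n$.

If $\w(t(\vec a))=1$, then $\vec m=\vec a$ indexes a joinand of $s$. Since
$\w(e_m(m))=1$ for every $m$, we get $\w(s(\vec a))=1$.

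If $\w(s(\vec a))=1$, then some $\vec m$ has $\w(t(\vec m))=1$ and
$\w(e_{m_k}(a_k))=1$ for all $k$. The latter condition says that
$(g(m_k),g(a_k))\in L_\w$ for every $g\in T$. These pairs form the subalgebra of
$\M^2$ generated by $(m_k,a_k)$, so $(m_k,a_k)\in r$ for all $k$. Since $r$ is a
subalgebra, $(t(\vec m),t(\vec a))\in r\subseteq L_\w$. Hence
$\w(t(\vec a))=1$.

Now let $\A\in\CA$ and $\vec c\in A^n$. For every $x\in\CA(\A,\M)$,
\[
\w x(t(\vec c))=\w(t(x\vec c))=\w(s(x\vec c))=\w x(s(\vec c)).
\]
The maps $\w x$ separate points, so \eqref{eq:nf} holds in $\A$.

Finally, each element of $\coprod_i\A_i$ has the form
$t(\epsilon_{i_1}(c_1),\dots,\epsilon_{i_n}(c_n))$. By \eqref{eq:nf} it is a
join of meets of elements
$e_m(\epsilon_{i_k}(c_k))=\epsilon_{i_k}(e_m(c_k))$, and so lies in the image
of~$\chi$.
\end{proof}

For (E), Lemma~\ref{lem:test} with $f=\chi$ gives both directions.

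\begin{theorem}\label{thm:E}
The following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $\fU$ satisfies \textup{(E)};
\item[\textup{(2)}] there is a separating pair $(\M,\w)$ with $\M\in\Si(\CA)$;
\item[\textup{(3)}] there is a separating pair.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). List as $(\A_i,a_i,b_i)$, for $i\in I$, the finitely many
triples with $\A_i\in\CM$ and $a_i\nleq b_i$ in $\A_i$. By Lemma~\ref{lem:test},
\[
\textstyle a:=\bigwedge_i\epsilon_i(a_i)\ \nleq\ \bigvee_i\epsilon_i(b_i)=:b
\qquad\text{in }\C:=\coprod_i\A_i .
\]
Lemma~\ref{lem:si} provides a finite $\M\in\Si(\CA)$ and $h\colon\C\to\M$ with
$h(a)\nleq h(b)$. Choose $\w\colon\fU(\M)\to\two$ separating $h(a)$ from $h(b)$.
Then $\w h\epsilon_i$ separates $a_i$ from $b_i$ for every $i$. Thus
\eqref{eq:sep} holds for each member of $\CM$, and Lemma~\ref{lem:sep} applies.

(2) $\Rightarrow$ (3) is trivial.

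(3) $\Rightarrow$ (1). Let $(\M,\w)$ be a separating pair. Take any family
$(\A_i)_{i\in I}$ in $\CA$ and any admissible family of pairs
$(a_i,b_i)\in A_i^2$. Choose $x_i\colon\A_i\to\M$ such that $\w x_i$ separates
$a_i$ from $b_i$, and let $x\colon\coprod_i\A_i\to\M$ satisfy
$x\epsilon_i=x_i$ for all $i$. Then $\w x$ separates
$\bigwedge_i\epsilon_i(a_i)$ from $\bigvee_i\epsilon_i(b_i)$. By
Lemma~\ref{lem:test}, $\chi$ is injective.
\end{proof}

We can now prove the theorem of Cabrer and Priestley.

\begin{theorem}[Coproduct Preservation Theorem]\label{thm:main}
For a finitely generated quasivariety $\CA$ of algebras with reducts in $\CCD$,
the following are equivalent.
\begin{enumerate}
\item[\textup{(A)}] The forgetful functor $\fU\colon\CA\to\CCD$ preserves
coproducts.
\item[\textup{(B)}] Both of the following hold:
  \begin{enumerate}
  \item[\textup{(i)}] $\CA=\ISP(\M)$ and $(\mathrm{Sep})_{\M,\w}$ holds, for some
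  finite $\M\in\CA$ and some $\w\in\CCD(\fU(\M),\two)$;
  \item[\textup{(ii)}] whenever $\A\in\CA$ and $\Lat$ is a bounded sublattice of
  $\fU(\A)$, the set of subalgebras of $\A$ contained in $L$ is empty or has a
  largest member.
  \end{enumerate}
\item[\textup{(C)}] There are a finite $\M\in\Si(\CA)$ and
$\w\in\CCD(\fU(\M),\two)$ such that
  \begin{enumerate}
  \item[\textup{(i)}] $\Si(\CA)\subseteq\IS(\M)$;
  \item[\textup{(ii)}] $(\mathrm{Sep})_{\M,\w}$ holds;
  \item[\textup{(iii)}] the set of subalgebras of $\M^2$ contained in
  $L_\w=\{\,(a,b)\mid\w(a)\leq\w(b)\,\}$ has a largest member.
  \end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:si} and~\ref{lem:sep}, condition (B)(i) says that a
separating pair exists, while (C)(i) and (C)(ii) together say that $(\M,\w)$ is
a separating pair.

(A) $\Rightarrow$ (B). Theorem~\ref{thm:E} gives (i). For (ii), suppose that the
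family $(\B_i)_{i\in I}$ of all subalgebras of $\A$ contained in $L$ is
non-empty. The inclusions induce a homomorphism $\coprod_i\B_i\to\A$, whose
image is a subalgebra containing every $\B_i$. By (S), this image is the
sublattice generated by $\bigcup_iB_i$, so it lies in $L$. It is therefore the
largest member of the family.

(B) $\Rightarrow$ (C). By Theorem~\ref{thm:E} there is a separating pair
$(\M,\w)$ with $\M\in\Si(\CA)$. The sublattice $L_\w$ contains the diagonal
subalgebra of $\M^2$, so (B)(ii) gives (C)(iii).

(C) $\Rightarrow$ (A). Theorem~\ref{thm:S} gives (S) and Theorem~\ref{thm:E}
gives (E).
\end{proof}

The proof covers infinite families, the empty family and trivial summands alike.
If $\CA$ is non-trivial, then (A) $\Rightarrow$ (B) uses only non-empty
families, so it makes no difference whether the empty coproduct is included
in~(A).

We should compare \eqref{eq:nf} with the decomposition in
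\cite[Theorem~3.3(3)]{CP14}. That decomposition is written there as
$s(t_1(v_1),\dots,t_n(v_n))$, with $s$ a lattice term and one unary term for
each variable. Several unary terms per variable must in fact be allowed, as they
are in \eqref{eq:nf}. Indeed, on the two-element Boolean algebra an operation
$s(t_1(v_1),t_2(v_2))$ is monotone or antitone in $v_1$, and symmetric
difference is neither. This point does not affect the preservation theorem.

\section{Surjectivity without a separating pair}\label{sec:S}

Property (S) can hold when (E) fails. The finite test for (S) in
\cite[Theorem~3.3]{CP14} then uses several maps $\w$, and our normal form proves
this test too.

Let $\Omega$ be a finite set of lattice homomorphisms
$\w\colon\fU(\M_\w)\to\two$, where $\M_\w\in\CM$. Assume that, for each
$\A\in\CA$, the maps $\w x$ with $\w\in\Omega$ and $x\in\CA(\A,\M_\w)$ separate
the points of $\A$. For example, $\Omega$ may consist of all lattice
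homomorphisms from members of $\CM$ to $\two$.

\begin{proposition}
The following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $\chi$ is surjective for every non-empty family;
\item[\textup{(2)}] condition \textup{(B)(ii)} of Theorem~\ref{thm:main} holds;
\item[\textup{(3)}] for all $\w,\w'\in\Omega$, the set of subalgebras of
$\M_\w\times\M_{\w'}$ contained in
$L_{\w,\w'}=\{\,(a,b)\mid\w(a)\leq\w'(b)\,\}$ is empty or has a largest member.
\end{enumerate}
\end{proposition}

\begin{proof}
We proved (1) $\Rightarrow$ (2) within Theorem~\ref{thm:main}, and (3) is a
special case of (2). Assume (3). Let $T$ be a finite set of terms representing
the unary term functions of $\prod\CM$. For a term $t$ of arity $n\geq1$, let
$s_\w$ be the right-hand side of \eqref{eq:nf}, formed from $\M_\w$, $\w$ and
this $T$. Put $s=\bigvee_{\w\in\Omega}s_\w$.

Take $\w'\in\Omega$ and $\vec a\in M_{\w'}^n$. If $\w'(t(\vec a))=1$, then
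$\w'(s_{\w'}(\vec a))=1$ as before. Conversely, suppose that
$\w'(s_\w(\vec a))=1$ for some $\w$. Then there is $\vec m\in M_\w^n$ with
$\w(t(\vec m))=1$ such that each $(m_k,a_k)$ generates a subalgebra contained in
$L_{\w,\w'}$. Since $n\geq1$, there is a largest subalgebra in $L_{\w,\w'}$. It
contains $(t(\vec m),t(\vec a))$, so $\w'(t(\vec a))=1$. Thus
$\w'(t(\vec a))=\w'(s(\vec a))$. The last two paragraphs of the proof of
Theorem~\ref{thm:S} now give $t\approx s$ in $\CA$, and then (1).
\end{proof}

\section{Applications}\label{sec:ex}

We finish by recovering three entries of the classification in
\cite[Section~5]{CP14}.

\subsection*{De Morgan algebras}
Let $\M$ be the generator $\{0,a,b,1\}$, in which $\neg a=a$ and $\neg b=b$, and
let $\w^{-1}(1)=\{a,1\}$. The identity and the automorphism exchanging $a$ and
$b$ witness $(\mathrm{Sep})_{\M,\w}$. The pairs $(c,d)$ for which both $(c,d)$
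and $(\neg c,\neg d)$ lie in $L_\w$ form the largest subalgebra in $L_\w$. So
coproducts are preserved, as was shown in \cite{CF77}. Up to equivalence, the
terms in \eqref{eq:nf} are
\[
e_0(v)=\neg v,\qquad e_1(v)=v,\qquad e_a(v)=v\wedge\neg v,\qquad e_b(v)=1.
\]

\subsection*{Kleene algebras}
Take two copies of the chain $0<a<1$, with $\neg a=a$, and the admissible family
consisting of $(a,0)$ and $(1,a)$. The law $v\wedge\neg v\leq w\vee\neg w$ forces
$\epsilon_1(a)\leq\epsilon_2(a)$ in the coproduct. Hence (E) fails, by
Lemma~\ref{lem:test}.

\subsection*{The three-element Heyting chain}
Let $\M$ be the Heyting algebra $0<d<1$, let $\CA=\ISP(\M)$, and let
$\w^{-1}(1)=\{1\}$. The identity and the endomorphism sending $d$ to $1$ witness
$(\mathrm{Sep})_{\M,\w}$, so (E) holds. Their graphs are subalgebras contained
in $L_\w$, but $(d,1)\to(d,d)=(1,d)$ is not in $L_\w$. Hence (B)(ii) fails, and
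so does (S).

\end{document}
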